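\documentclass{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\supp}{\operatorname{supp}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal F}
\newcommand{\e}{\varepsilon}
\newcommand{\step}[1]{\medskip\noindent\textbf{Step #1. }}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}

\title{Local boundedness of minimizers under growth conditions alone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that quasi-minimizers of scalar functionals $\int_\Omega f(x,\nabla u)\,dx$, $\Omega\subset\R^n$, are locally bounded whenever
\[
|z|^p\lesssim f(x,z)\lesssim|z|^q+1\qquad\text{and}\qquad\tfrac1p-\tfrac1q\le\tfrac1{n-1}.
\]
Neither convexity nor any other structure of $f$ is required. We find the best exponent in the corresponding supremum estimate, and a necessary and sufficient condition in the Orlicz scale for doubling upper bounds. If $f$ also depends on $u$, the result persists when $\frac1p-\frac1q<\frac1{n-1}$ and fails in the case of equality.
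\end{abstract}

\maketitle

\section{Introduction and main results}

Let $\Omega\subset\R^n$, $n\ge2$, be a bounded domain. We ask whether the size of the integrand is enough to force local boundedness of the minimizers of
\begin{equation}\label{eq:F}
\F(u,\Omega):=\int_\Omega f(x,\nabla u)\,dx,\qquad\text{where}\quad|z|^p\lesssim f(x,z)\lesssim|z|^q+1 .
\end{equation}
For $1<p=q$ it is, by the theorem of Giaquinta and Giusti \cite{GG82}. For $1<p<n-1$ and
\[
q>p^*_{n-1}:=\frac{(n-1)p}{n-1-p}
\]
it is not, by the examples in \cite{G87,Mar91,H92}. Hirsch and Sch\"affner \cite{HS21} proved local boundedness in the whole remaining range under two structural hypotheses: $f$ is convex in $z$, and $f(x,2z)\le\mu+Lf(x,z)$. Cianchi and Sch\"affner \cite{CS24} removed the second hypothesis. Here we remove the first one as well. We use the notion of minimality of \cite{HS21}.

\begin{definition}\label{def}
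Let $Q\ge1$. A function $u\in W^{1,1}_{\rm loc}(\Omega)$ is a \emph{$Q$-minimizer} of $\F$ if $f(\cdot,\nabla u)\in L^1_{\rm loc}(\Omega)$ and
\[
\F(u,\supp\varphi)\le Q\,\F(u+\varphi,\supp\varphi)
\]
for all $\varphi\in W^{1,1}(\Omega)$ with compact support. We speak of a \emph{local minimizer} if $Q=1$, and of a \emph{quasi-minimizer} if $Q$ is not specified. The same terms are used for integrands $f(x,u,\nabla u)$.
\end{definition}

\begin{assumption}\label{ass}
The integrand $f:\Omega\times\R^n\to\R$ is a Carath\'eodory function, and for some $L\ge1$
\[
|z|^p\le f(x,z)\le L|z|^q+1\qquad\text{for a.e.\ $x\in\Omega$ and all $z\in\R^n$.}
\]
\end{assumption}

\begin{theorem}\label{T1}
Let Assumption~\ref{ass} hold with exponents $1\le p\le q<\infty$ such that
\begin{equation}\label{eq:pq}
\frac1p-\frac1q\le\frac1{n-1}.
\end{equation}
Then every quasi-minimizer of \eqref{eq:F} belongs to $L^\infty_{\rm loc}(\Omega)$.
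\end{theorem}

\begin{remark}
Section~\ref{sec:T1} contains two stronger statements. Theorem~\ref{T3} replaces the two powers by Young functions, the upper one doubling, and shows that local boundedness is \emph{equivalent} to a Sobolev embedding in dimension $n-1$. Theorem~\ref{T4} is an a priori estimate, which improves the exponent in \cite[Theorem~2]{HS21} to the optimal one.
\end{remark}

The theorem of Giaquinta and Giusti also allows an arbitrary dependence of the integrand on $u$. In this generality the endpoint of \eqref{eq:pq} is lost, and we can say by how much.

\begin{theorem}\label{T2}
Let $1\le p\le q<\infty$, $q>1$, satisfy \eqref{eq:pq}, and let $b:[0,\infty)\to(0,1]$ be continuous and non-increasing. Consider $\int_\Omega f(x,u,\nabla u)\,dx$ for Carath\'eodory integrands such that, for some $L\ge1$,
\begin{equation}\label{eq:growthb}
|z|^p\le f(x,t,z)\le L\bigl(1+b(|z|)|z|^q\bigr).
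\end{equation}
\begin{itemize}
\item[(i)] Every quasi-minimizer is locally bounded if
\begin{equation}\label{eq:dini}
\int_1^\infty b(t)^{\frac1{q-1}}\,\frac{dt}t<\infty .
\end{equation}
\item[(ii)] Let $p<n-1$ and $q=p^*_{n-1}$. Suppose that $t\mapsto b(t)t^q$ is convex and that $b(t^2)\ge c_b\,b(t)$ for all $t\ge1$ and some $c_b>0$. If \eqref{eq:dini} fails, then there is a continuous integrand, convex in $z$ and satisfying \eqref{eq:growthb}, with a local minimizer that is not locally bounded.
\end{itemize}
\end{theorem}

Thus the bounds $|z|^p\le f(x,t,z)\le L|z|^q+1$ guarantee local boundedness if and only if the inequality \eqref{eq:pq} is strict. For sufficiency, apply (i) with a slightly larger exponent $\tilde q$ and $b(t)=(1+t)^{q-\tilde q}$. For necessity, apply (ii) with $b\equiv1$. At $q=p^*_{n-1}$, the upper bound $|z|^q\log^{-\beta}|z|$ near infinity suffices if and only if $\beta>q-1$.

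We compare these results with earlier work. For convex integrands, local boundedness with $\frac1n$ in place of $\frac1{n-1}$ in \eqref{eq:pq} is due to Fusco and Sbordone \cite{FS90}; see also \cite{CMM15}. The result of \cite{HS21} has been extended to obstacle problems \cite{DG22} and to unbalanced Orlicz growth \cite{CS24}, and \cite{Gia25} treats the corresponding equations. The closest result is \cite[Theorem~2.1]{CS24}, where $f$ is convex and sharpness is deduced, for powers, from the examples quoted above. Theorem~\ref{T3} drops the convexity and shows that the balance condition of \cite{CS24} is necessary for general Young functions. Integrands depending on $u$ are covered by \cite[Theorem~2.2]{CS24}, including the endpoint and lower order terms (which we do not consider). There $f$ is either jointly convex in $(t,z)$, or convex in $z$ and almost monotone in $|t|$. By Theorem~\ref{T2}, some such hypothesis is needed at the endpoint and none is needed below it. To our knowledge, local boundedness has not previously been derived from Assumption~\ref{ass} alone when $p<q$.

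\smallskip

Convexity enters the known proofs through the competitor $u-\eta(u-k)_+$. On $\{u>k\}$ its gradient is a convex combination of $\nabla u$ and $-(u-k)\nabla\eta/\eta$. Without convexity, its energy can only be estimated by $|\nabla u|^q$, which need not be integrable. We use a laminate instead. Its gradient equals $\nabla u$ on a volume fraction $1-\eta$ and is bounded by $(u-k)_+|\nabla\eta|/\eta$ on the rest. Laminates are the classical tool of relaxation theory \cite[Chapter~X]{ET}. The point of ours is that it makes no error at all in the phase $\nabla u$, and that averaging over a shift of the layers gives the volume fraction exactly. After that we follow \cite{BS21,HS21} and adapt the cut-off function to $u$, so that the Sobolev inequality can be used on spheres. We select the good spheres in the manner of \cite{CS24}.

The laminate changes the value of $u$ where it keeps the gradient, so it cannot be used for general $f(x,u,\nabla u)$. In that case we truncate $u$ by a barrier that blows up. This leads to \eqref{eq:dini}, a condition of Keller--Osserman type \cite{K57,O57}.

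\smallskip

Section~\ref{sec:prelim} collects the lemmata on cut-off functions and the iteration. Theorem~\ref{T1} and its refinements are treated in Section~\ref{sec:T1}, and Theorem~\ref{T2}(i) in Section~\ref{sec:T2}. All counterexamples are in Section~\ref{sec:ex}.

\section{Preliminary results}\label{sec:prelim}

We write $d:=n-1$ and $x=(x',x_n)\in\R^d\times\R$. The balls of radius $r$ about the origin in $\R^n$ and $\R^d$ are $B_r$ and $B'_r$, and $S_r:=\partial B_r$. For a given function $u$ we put $A_k:=\{u>k\}$ and $A_{k,r}:=A_k\cap B_r$. A \emph{cut-off function} is a Lipschitz function $\xi:\Omega\to[0,1]$ with compact support and with $|\nabla\xi|\notin(0,1)$ a.e. The last requirement is only used in Section~\ref{sec:T2}.

\subsection{A Sobolev inequality on spheres}

A \emph{Young function} is a convex function $\Phi:[0,\infty)\to[0,\infty)$ with $\Phi(0)=0$ and $\Phi\not\equiv0$. Note that $t\le c(1+\Phi(t))$, and that $\Phi(t)/t$ is non-decreasing.

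\begin{assumption}\label{ass:Y}
$\Phi$ and $\Psi$ are Young functions, and there is $q\ge1$ such that $\Psi(\lambda t)\le\lambda^q\Psi(t)$ for all $\lambda\ge1$ and $t\ge0$.
\end{assumption}

Every Young function $\Psi$ that is doubling near infinity has this property once it is made linear on a suitable interval $[0,t_0]$. Such a change affects neither the statement of Theorem~\ref{T3} nor the following condition:
\begin{equation}\label{S}\tag{S}
\int_{\R^d}\Psi(|w|)<\infty\quad\text{for all compactly supported $w\in W^{1,1}(\R^d)$ with }\int_{\R^d}\Phi(|\nabla w|)<\infty .
\end{equation}
For $\Phi(t)=t^p$ and $\Psi(t)=Lt^q$, condition \eqref{S} is equivalent to \eqref{eq:pq}. \emph{In Lemmas~\ref{L:sphere}--\ref{L:DG} we suppose that Assumption~\ref{ass:Y} and \eqref{S} hold.}

\begin{lemma}\label{L:sphere}
There are $e_0\in(0,1]$ and $c<\infty$, depending only on $n,\Phi,\Psi$, such that for $r\in[\frac12,1]$ and $0\le w\in W^{1,1}(S_r)$
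\[
e:=\int_{S_r\cap\{w>0\}}\bigl(1+\Phi(|\nabla w|)\bigr)\le e_0\qquad\Longrightarrow\qquad\int_{S_r}\Psi(w)\le c\,e^{1+\frac1d}.
\]
\end{lemma}

\begin{proof}
Choose $e_0\le1$ so that $w$ vanishes on at least half of $S_r$. We may assume $e>0$. If $d=1$, then $w\le\int_{S_r}|\nabla w|\le ce$, and so $\int_{S_r}\Psi(w)\le e\Psi(ce)\le e^2\Psi(c)$.

Let $d\ge2$. Consider all $0\le W\in W^{1,1}(\R^d)$ that are supported in the centred closed ball of volume one and satisfy $\int\Phi(|\nabla W|)\le1$. We claim that $\int\Psi(W)\le c_*$ for some $c_*$ independent of $W$. Otherwise there are such functions $W_j$, $j\ge1$, with $\int\Psi(W_j)\ge j2^{jq}$. The series $W=\sum_j2^{-j}W_j$ converges in $W^{1,1}$, and $\int\Phi(|\nabla W|)\le1$ by convexity. But $\int\Psi(W)\ge2^{-jq}\int\Psi(W_j)\ge j$ for every $j$, contrary to \eqref{S}.

Let $w^\star$ be the radially non-increasing function on $\R^d$ that is equimeasurable with $w$. By the P\'olya--Szeg\H o inequality on the sphere \cite{BZ88}, symmetrization does not increase $\int_{S_r}\Phi(|\nabla w|)$. The symmetrized function is supported in a hemisphere, and the radial measure preserving map from a hemisphere onto a flat ball is bi-Lipschitz. Hence $w^\star\in W^{1,1}(\R^d)$ and $\int\Phi(|\nabla w^\star|/c_n)\le e$ for some $c_n\ge1$. The support of $w^\star$ has volume at most $e$. So the claim applies to $W(y)=w^\star(e^{1/d}y)/(c_ne^{1/d})$, and gives
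\[
\int_{S_r}\Psi\Bigl(\frac{w}{c_ne^{1/d}}\Bigr)\le c_*e .
\]
We conclude by $\Psi(w)\le e^{1/d}\Psi(w/e^{1/d})\le e^{1/d}c_n^q\Psi(w/(c_ne^{1/d}))$.
\end{proof}

\subsection{Cut-off functions and iteration}

\begin{lemma}\label{L:cut}
Let $\frac12\le\rho<\sigma\le1$, $0\le G\in L^1(B_\sigma)$ and $H:=\int_{B_\sigma}G$.
\begin{itemize}
\item[(i)] There is a cut-off function $\xi$ on $\R^n$ with $\xi=1$ in $B_\rho$, $\xi=0$ outside $B_\sigma$, and
\[
|\nabla\xi(x)|\le\frac{2}{\sigma-\rho}\chi_U(|x|),\qquad\text{where}\quad U:=\Bigl\{r\in(\rho,\sigma):\int_{S_r}G\le\frac{2H}{\sigma-\rho}\Bigr\}.
\]
\item[(ii)] There are $c_0>0$ and $c<\infty$, depending only on $n,q,\Phi,\Psi$, with the following property. If $0\le w\in W^{1,1}(B_\sigma)$, $G\ge\chi_{\{w>0\}}(1+\Phi(|\nabla w|))$ and $H\le c_0(\sigma-\rho)$, then
\[
\int_{B_\sigma}\Psi(w|\nabla\xi|)\le c(\sigma-\rho)^{-q-1}H^{1+\frac1d}.
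\]
\end{itemize}
\end{lemma}

\begin{proof}
Chebyshev's inequality gives $|U|\ge\frac12(\sigma-\rho)$. Take $\xi(x)=|U\cap(|x|,\infty)|/|U|$. Its gradient has length $\chi_U(|x|)/|U|$, and $1/|U|\ge2$. This proves (i). If $c_0\le e_0/2$, then Lemma~\ref{L:sphere} applies to $w|_{S_r}$ for a.e.\ $r\in U$. Therefore
\[
\int_{B_\sigma}\Psi(w|\nabla\xi|)\le\frac{c}{(\sigma-\rho)^{q}}\int_U\Bigl(\int_{S_r}G\Bigr)^{1+\frac1d}dr\le\frac{c}{(\sigma-\rho)^{q}}\Bigl(\frac{2H}{\sigma-\rho}\Bigr)^{\frac1d}H.\qedhere
\]
\end{proof}

In the next two lemmata $u\in W^{1,1}_{\rm loc}(\Omega)$, and $F,h\in L^1_{\rm loc}(\Omega)$ satisfy $F\ge\Phi(|\nabla u|)$ and $h\ge0$. For $l\le k$, $\theta\in[0,1)$ and $\Lambda\ge0$ we consider the energy inequality
\begin{equation}\label{E}
\int_{A_k\cap\{\xi=1\}}F\le\theta\int_{\supp\xi}F+\Lambda\int_\Omega\Psi\bigl((u-l)_+|\nabla\xi|\bigr)+\int_{A_k\cap\supp\xi}h .
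\end{equation}
The first term on the right should only involve a superlevel set of $u$. This needs an argument when $Q>1$, because the closed set $\supp\varphi$ in Definition~\ref{def} may be much larger than $\{\varphi\ne0\}$.

\begin{lemma}\label{L:loc}
If \eqref{E} holds for all cut-off functions $\xi$, then it also holds with $\int_{A_l\cap\supp\xi}F$ in place of $\int_{\supp\xi}F$.
\end{lemma}

\begin{proof}
Fix $\xi$ and $\delta\in(0,\frac12)$. Put $w=(u-l)_+$ and $G=\chi_{A_l}(1+\Phi(|\nabla u|))$. For a.e.\ $y\in\supp\xi\setminus A_l$ we have $r^{-n}\int_{B_r(y)}G\to0$ as $r\to0$. Apply Lemma~\ref{L:cut} to $w(y+r\,\cdot)/r$ with the radii $1-\delta$ and $1$, and scale back. For all sufficiently small $r\le1$ we obtain a cut-off function $\xi_{y,r}$ that equals $1$ in $B_{(1-\delta)r}(y)$, vanishes outside $B_r(y)\Subset\Omega$, and satisfies
\[
\int_{B_r(y)}\bigl(G+\Psi(w|\nabla\xi_{y,r}|)\bigr)\le\delta|B_r| .
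\]
By Vitali's theorem, finitely many such balls $B_{r_i}(y_i)$ with disjoint closures cover $\supp\xi\setminus A_l$ up to a set of measure at most $\delta$. The cut-off function $\tilde\xi=\min\{\xi,1-\sum_i\xi_{y_i,r_i}\}$ has its support in $\supp\xi\setminus\bigcup_iB_{(1-\delta)r_i}(y_i)$, and it equals $\xi$ outside the balls $B_{r_i}(y_i)$. Since $A_k\subset A_l$, it follows that
\begin{gather*}
|A_k\cap\{\xi=1\}\setminus\{\tilde\xi=1\}|\le\delta|\Omega|,\qquad|\supp\tilde\xi\setminus A_l|\le\delta+n\delta|\Omega|,\\
\int_\Omega\Psi(w|\nabla\tilde\xi|)\le\int_\Omega\Psi(w|\nabla\xi|)+\delta|\Omega| .
\end{gather*}
Insert $\tilde\xi$ into \eqref{E} and let $\delta\to0$.
\end{proof}

\begin{lemma}\label{L:DG}
Let $B_1\Subset\Omega$, $\theta\in[0,1)$ and $C<\infty$. Suppose that \eqref{E} holds with $h\equiv C$ and $\Lambda=C(k-l)^{-q}$, for all $l<k\le l+1$ and all cut-off functions. Then $u$ is bounded from above in $B_{1/2}$.
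\end{lemma}

\begin{proof}
Put $E(k,r)=\int_{A_{k,r}}(1+F)$. We may assume $c_0\le|B_{1/2}|$ in Lemma~\ref{L:cut}. Let $\frac12\le\rho<\sigma\le1$ and $l<k\le l+1$, and suppose that $E(l,\sigma)\le c_0(\sigma-\rho)$. Lemmas~\ref{L:cut} and \ref{L:loc} give
\[
E(k,\rho)\le\theta E(l,\sigma)+c(k-l)^{-q}(\sigma-\rho)^{-q-1}E(l,\sigma)^{1+\frac1d}+c|A_{k,\sigma}| .
\]
The function $(u-l)_+$ vanishes on at least half of $B_\sigma$. Hence the Sobolev--Poincar\'e inequality in $W^{1,1}(B_\sigma)$ yields $|A_{k,\sigma}|\le c\,(E(l,\sigma)/(k-l))^{1+1/d}$.

For $j\ge0$ set $\sigma_j=\frac12+\frac1{2(j+1)}$, $k_j=k_0+\frac j{j+1}$ and $E_j=E(k_j,\sigma_j)$. We have shown that, for some $N=N(n,q)$,
\[
E_{j+1}\le\bigl(\theta+c(j+2)^NE_j^{1/d}\bigr)E_j\qquad\text{whenever}\quad E_j\le\tfrac12c_0(j+2)^{-2}.
\]
Let $\tau=\frac12(1+\theta)$. Since $E_0\to0$ as $k_0\to\infty$, we can fix $k_0$ such that
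\[
c(j+2)^N(\tau^jE_0)^{1/d}\le\tau-\theta\quad\text{and}\quad\tau^jE_0\le\tfrac12c_0(j+2)^{-2}\qquad\text{for all }j\ge0 .
\]
By induction $E_j\le\tau^jE_0$ for all $j$. Hence $u\le k_0+1$ a.e.\ in $B_{1/2}$.
\end{proof}

For the a priori estimate we also need the following standard fact.

\begin{lemma}[{\cite[Lemma~6.1]{Giu}}]\label{L:Giu}
Let $Z:[\rho,\sigma]\to[0,\infty)$ be bounded, $X,Y\ge0$, $\gamma>0$ and $\theta\in[0,1)$. If $Z(r)\le\theta Z(r')+(r'-r)^{-\gamma}X+Y$ whenever $\rho\le r<r'\le\sigma$, then $Z(\rho)\le c(\gamma,\theta)((\sigma-\rho)^{-\gamma}X+Y)$.
\end{lemma}

\subsection{Competitors}\label{sec:comp}

Let $u$ be a $Q$-minimizer for an integrand $f(x,t,z)\ge0$, which may be independent of $t$. From now on
\[
F:=f(\cdot,u,\nabla u),\qquad\theta:=1-\tfrac1Q .
\]
Let $\varphi\in W^{1,1}(\Omega)$ have compact support $K$, and put $v=u-\varphi$. Suppose that $f(\cdot,v,\nabla v)=F$ a.e.\ outside a measurable set $D\subset K$. Then $\int_KF\le Q\int_{K\setminus D}F+Q\int_Df(x,v,\nabla v)$. Adding $Q\int_DF$ to both sides, we obtain
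\begin{equation}\label{eq:comp}
\int_DF\le\theta\int_KF+\int_Df(x,v,\nabla v).
\end{equation}

Our test functions have the form $\varphi=N(w,\xi)$, where $w=(u-k)_+$ and $\xi$ is a cut-off function. Here $N$ is Lipschitz on $[0,M]\times[0,1]$ for every $M$, with $0\le N(t,y)\le t$ and $N(t,0)=0$. Such a $\varphi$ is integrable and supported in $\supp\xi$. It is absolutely continuous on a.e.\ line parallel to a coordinate axis, because $w$ is locally absolutely continuous, hence locally bounded, on a.e.\ such line. Therefore $\varphi\in W^{1,1}(\Omega)$ as soon as its pointwise gradient is integrable.

Finally, we record some reductions. Adding a non-negative integrable function of $x$ to the integrand preserves $Q$-minimality. All classes of integrands considered here are invariant under the transformations induced by $u\mapsto-u$ and $u\mapsto u(x_0+R\,\cdot)/R$. So it is always enough to assume $B_1\Subset\Omega$ and to bound $u$ from above in $B_{1/2}$.

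\section{Proof of Theorem~\ref{T1}}\label{sec:T1}

Theorem~\ref{T1} is the implication (c)$\Rightarrow$(a) of the next theorem, with $\Phi(t)=t^p$ and $\Psi(t)=Lt^q$.

\begin{theorem}\label{T3}
Let Assumption~\ref{ass:Y} hold, and let $\Phi\le\Psi$ near infinity. Consider, on bounded domains in $\R^n$, the Carath\'eodory integrands that satisfy, for some $L\ge0$,
\begin{equation}\label{eq:growthY}
\Phi(|z|)-L\le f(x,z)\le\Psi(|z|)+L .
\end{equation}
The following statements are equivalent.
\begin{itemize}
\item[(a)] All quasi-minimizers of all these integrands are locally bounded.
\item[(b)] All local minimizers of those integrands that are convex and independent of $x$ are locally bounded.
\item[(c)] Condition \eqref{S} holds.
\end{itemize}
\end{theorem}

\begin{remark}
By Cianchi's optimal Orlicz--Sobolev embedding \cite{C96}, condition \eqref{S} is equivalent to the balance condition of \cite[Theorem~2.1]{CS24}. We do not use this fact. The test functions in \cite{CS24} are required to have finite $\Phi$-energy, which makes no difference when $\Phi$ is doubling. The doubling of $\Psi$ cannot be omitted from Theorem~\ref{T3}; see Proposition~\ref{P:doubling}.
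\end{remark}

For the a priori estimate we use, as in \cite{HS21}, the norms
\[
\|u\|_{\underline W^{1,p}(B_R)}:=R^{-\frac np}\bigl(R^{-1}\|u\|_{L^p(B_R)}+\|\nabla u\|_{L^p(B_R)}\bigr),\qquad\|v\|_{L^{n,1}(E)}:=\int_0^\infty t^{\frac1n}(v\chi_E)^*(t)\,\frac{dt}t,
\]
where $^*$ denotes the non-increasing rearrangement.

\begin{theorem}\label{T4}
Let $1\le p<n$ and $p\le q<\infty$ satisfy \eqref{eq:pq}. Let $f$ be a Carath\'eodory function with
\[
|z|^p-h(x)\le f(x,z)\le L|z|^q+h(x),\qquad h\ge0,\quad h^{1/p}\in L^{n,1}(\Omega).
\]
Then every $Q$-minimizer $u$ is locally bounded. If $s\in(q,\infty)$ satisfies $\frac1p-\frac1s\le\frac1{n-1}$, then for any two concentric balls $B_{R/2}\subset B_R\Subset\Omega$
\begin{equation}\label{eq:est}
\|u\|_{L^\infty(B_{R/2})}\le c\Bigl(R\|u\|_{\underline W^{1,p}(B_R)}+R\|u\|_{\underline W^{1,p}(B_R)}^{\kappa}+\|h^{1/p}\|_{L^{n,1}(B_R)}\Bigr),\qquad\kappa:=\frac{s-p}{s-q},
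\end{equation}
where $c=c(n,p,q,s,L,Q)$.
\end{theorem}

\begin{remark}
For $p<n-1$ and $q<p^*_{n-1}$, the choice $s=p^*_{n-1}$ gives
\[
\kappa=1+\frac1{\e}\Bigl(\frac1p-\frac1{n-1}\Bigr)\Bigl(1-\frac pq\Bigr),\qquad\e=\frac1q+\frac1{n-1}-\frac1p .
\]
The exponent in \cite[Theorem~2]{HS21} has the larger factor $\frac1p-\frac1n$ in place of $\frac1p-\frac1{n-1}$, and $\min\{\e,1-\frac1p\}$ in place of $\e$. By Proposition~\ref{P:exponent}, our exponent is optimal, and for $q=p^*_{n-1}$ there is no bound in terms of $\|u\|_{W^{1,p}}$ at all. For $n-1\le p<n$, every $\kappa>1$ is admissible. The condition on $h$ is that of \cite{HS21}, where $p=n$ with unbounded $h$ is also discussed; we do not treat that case.
\end{remark}

Both theorems rest on the following Caccioppoli inequality. It needs only an upper bound on a non-negative integrand.

\begin{proposition}\label{P:cacc}
Let $\Psi$ be as in Assumption~\ref{ass:Y} and $0\le h\in L^1_{\rm loc}(\Omega)$. Let $f$ be a Carath\'eodory function with $0\le f(x,z)\le\Psi(|z|)+h(x)$, and let $u$ be a $Q$-minimizer. Then for all $k\in\R$ and all cut-off functions $\xi$
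\[
\int_{A_k}\xi^qF\le\theta\int_{\supp\xi}F+q^q\int_\Omega\Psi\bigl((u-k)_+|\nabla\xi|\bigr)+\int_{A_k\cap\supp\xi}h .
\]
In particular, \eqref{E} holds with $\Lambda=q^q$ for all $l\le k$.
\end{proposition}

\begin{proof}
Put $w=(u-k)_+$ and $\eta=\xi^q$, and fix $\delta>0$.

\step1 The laminate.

For $\tau\in(0,1)$ let $s_i=(i+\tau)\delta$, $i=0,1,2,\dots$, and define
\[
\varphi_\tau:=\sum_{i\ge0}\min\Bigl\{\Bigl(w-\frac{s_i}\eta\Bigr)_+,\delta\Bigr\}\quad\text{on }\{\eta>0\},\qquad\varphi_\tau:=0\quad\text{on }\{\eta=0\}.
\]
Since $\eta\le1$, the intervals $I_i=(s_i/\eta,s_i/\eta+\delta)$ are disjoint. The number $\varphi_\tau$ is the length of $(0,w)\cap\bigcup_iI_i$, so $0\le\varphi_\tau\le w$. As long as $w\le M$, only finitely many summands occur, and they all vanish for $\eta\le s_0/M$. Hence $\varphi_\tau$ has the form described in Section~\ref{sec:comp}.

Let $D_{\tau,i}:=\{\eta>0,\ w\in I_i\}$ and $D_\tau:=\bigcup_iD_{\tau,i}\subset\{\varphi_\tau>0\}$. The chain rule gives $\nabla\varphi_\tau=\nabla u-\nabla(s_i/\eta)$ a.e.\ in $D_{\tau,i}$, and $\nabla\varphi_\tau=0$ a.e.\ outside $D_\tau$. On $D_{\tau,i}$ we have $s_i/\eta<w$, and therefore $|\nabla(s_i/\eta)|\le w|\nabla\eta|/\eta$. So $v_\tau:=u-\varphi_\tau$ satisfies
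\begin{equation}\label{eq:lam}
\nabla v_\tau=\nabla u\quad\text{a.e.\ outside }D_\tau,\qquad|\nabla v_\tau|\le\frac{qw|\nabla\xi|}{\xi}\quad\text{a.e.\ in }D_\tau .
\end{equation}

\step2 The volume fraction.

A point $x$ lies in $D_\tau$ if and only if some $s_i$ lies in the interval $(\eta w-\eta\delta,\eta w)$, evaluated at $x$. This interval has length at most $\delta$, so it contains at most one $s_i$. As $\tau$ runs through $(0,1)$, the points $s_i$ sweep out $(0,\infty)$ once, up to a countable set, with speed $\delta$. Consequently
\begin{equation}\label{eq:frac}
\int_0^1\chi_{D_\tau}(x)\,d\tau=\frac1\delta\bigl|(\eta w-\eta\delta,\eta w)\cap(0,\infty)\bigr|=\xi^q\min\Bigl\{1,\frac w\delta\Bigr\}.
\end{equation}
By \eqref{eq:lam} and \eqref{eq:frac}, $\int_0^1\int_{D_\tau}|\nabla v_\tau|\,dx\,d\tau\le q\int_\Omega w|\nabla\xi|<\infty$. Hence $\varphi_\tau\in W^{1,1}(\Omega)$ for a.e.\ $\tau$.

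\step3 Comparison.

The integrand does not depend on $u$, so \eqref{eq:lam} allows us to apply \eqref{eq:comp} with $D=D_\tau$. Using $\Psi(qt/\xi)\le q^q\xi^{-q}\Psi(t)$, we obtain for a.e.\ $\tau$
\[
\int_{D_\tau}F\le\theta\int_{\supp\xi}F+\int_{D_\tau}\bigl(q^q\xi^{-q}\Psi(w|\nabla\xi|)+h\bigr).
\]
Integrate over $\tau\in(0,1)$ with the help of \eqref{eq:frac}, and let $\delta\to0$. Since $\min\{1,w/\delta\}$ increases to $\chi_{A_k}$, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
Assume (c). After adding $L$ to $f$ we have $\Phi(|z|)\le f(x,z)\le\Psi(|z|)+2L$. By Proposition~\ref{P:cacc}, every quasi-minimizer satisfies the hypothesis of Lemma~\ref{L:DG}. Together with the reductions of Section~\ref{sec:comp}, this proves (a). The implication (a)$\Rightarrow$(b) is trivial, and (b)$\Rightarrow$(c) is proved in Section~\ref{sec:nec}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T4}]
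We may assume $B_R=B_1$ and $|z|^p\le f(x,z)\le L|z|^q+2h(x)$. If equality holds in \eqref{eq:pq}, we put $s=q$. Otherwise we fix $s>q$ as in the statement. In both cases $s>p$. Let
\[
J(k,r):=\int_{B_r}(u-k)_+^p+|\nabla(u-k)_+|^p,\qquad h^*:=(h\chi_{B_1})^*,\qquad\omega(t):=\int_0^th^*,\qquad\gamma:=q-1+\frac sp .
\]

\step1 Estimate between two levels.

Let $l<k$ and $\frac12\le\rho\le r<r'\le\sigma\le1$. Take $\xi$ from Lemma~\ref{L:cut}(i), for the radii $r,r'$ and $G=(u-l)_+^p+|\nabla(u-l)_+|^p$. We have $(u-k)_+^q\le(k-l)^{q-s}(u-l)_+^s$. The embedding $W^{1,p}\subset L^s$ on the spheres with radii in $U$ therefore gives
\[
\int_\Omega(u-k)_+^q|\nabla\xi|^q\le c(r'-r)^{-\gamma}(k-l)^{q-s}J(l,\sigma)^{\frac sp}.
\]
Proposition~\ref{P:cacc} and Lemma~\ref{L:loc}, the latter with both levels equal to $k$, yield
\[
\int_{A_{k,r}}F\le\theta\int_{A_{k,r'}}F+c(r'-r)^{-\gamma}(k-l)^{q-s}J(l,\sigma)^{\frac sp}+2\omega(|A_{k,\sigma}|).
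\]
We apply Lemma~\ref{L:Giu} and use $F\ge|\nabla u|^p$. The remaining part of $J(k,\rho)$ is estimated by H\"older's inequality and the Sobolev inequality in $B_\sigma$. This gives $c_1=c_1(n,p,q,s,L,Q)\ge1$ such that
\begin{align}
J(k,\rho)&\le c_1\Bigl((\sigma-\rho)^{-\gamma}(k-l)^{q-s}J(l,\sigma)^{\frac sp}+\omega(|A_{k,\sigma}|)+|A_{k,\sigma}|^{\frac pn}J(l,\sigma)\Bigr),\label{eq:two1}\\
|A_{k,\sigma}|^{\frac1p-\frac1n}&\le c_1(k-l)^{-1}J(l,\sigma)^{\frac1p},\label{eq:two2}
\end{align}
where \eqref{eq:two2} follows from the inequalities of Chebyshev and Sobolev.

\step2 Iteration.

Choose $\tau,\mu\in(0,1)$ with $2^\gamma\tau^{s/p-1}=\frac12$ and $c_1(\mu+\mu^{p/n})\le\frac\tau2$. If $s>q$, let $k_0=0$. If $s=q$, take $k_0$ so large that $c_14^\gamma J(k_0,1)^{q/p-1}\le\frac\tau2$. Put $J=J(k_0,1)$; we may assume $J>0$. For $j\ge0$ define $t_j>0$ by
\[
\omega(t_j)+Jt_j=\mu\tau^jJ .
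\]
Then $t_j\le\mu\tau^j$. Also $t_{j+1}\le\tau t_j$, because $t\mapsto\omega(t)+Jt$ is increasing, concave and zero at the origin. Set $\sigma_j=\frac12+2^{-j-1}$ and $k_{j+1}=k_j+\Delta_j+\Delta_j'$, where
\[
\Delta_j:=c_1(\tau^jJ)^{\frac1p}t_j^{\frac1n-\frac1p},\qquad\Delta_j':=\bigl(2^{1-j}c_14^\gamma\tau^{-1}J^{\frac sp-1}\bigr)^{\frac1{s-q}}\ \text{ if }s>q,\qquad\Delta_j':=0\ \text{ if }s=q .
\]

We claim that $J(k_j,\sigma_j)\le\tau^jJ$ for all $j$. Suppose this holds for some $j$, and use Step~1 with $(l,k,\rho,\sigma)=(k_j,k_{j+1},\sigma_{j+1},\sigma_j)$. By \eqref{eq:two2}, $|A_{k_{j+1},\sigma_j}|\le t_j$. So the last two terms in \eqref{eq:two1} contribute at most $c_1(\mu+\mu^{p/n})\tau^jJ\le\frac12\tau^{j+1}J$. The first term contributes at most
\[
c_14^\gamma(k_{j+1}-k_j)^{q-s}J^{\frac sp-1}2^{-j}\tau^jJ\le\tfrac12\tau^{j+1}J,
\]
by the choice of $\Delta'_j$ if $s>q$, and of $k_0$ if $s=q$. This proves the claim. It follows that $u\le k_0+\sum_j(\Delta_j+\Delta_j')$ a.e.\ in $B_{1/2}$.

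\step3 Summation.

Clearly $\sum_j\Delta_j'\le cJ^{\kappa/p}$ if $s>q$. Next, $\Delta_j=c_1\mu^{-1/p}(J+\omega(t_j)/t_j)^{1/p}t_j^{1/n}$. The function $\omega(t)/t$ is non-increasing and the intervals $(\tau t_j,t_j)$ are disjoint, so
\[
\sum_j\Delta_j\le cJ^{\frac1p}+c\int_0^\infty\Bigl(\frac{\omega(t)}t\Bigr)^{\frac1p}t^{\frac1n}\,\frac{dt}t .
\]
Since $\omega(t)/t\le\sum_{i\ge1}2^{-i}h^*(2^{-i}t)$, the last integral is at most $\sum_{i\ge1}2^{-i(\frac1p-\frac1n)}\|h^{1/p}\|_{L^{n,1}(B_1)}$. This series converges because $p<n$. Hence $u$ is bounded from above in $B_{1/2}$. If $s>q$, then $k_0=0$ and $J^{1/p}\le\|u\|_{\underline W^{1,p}(B_1)}$, and \eqref{eq:est} follows.
\end{proof}

\section{Proof of Theorem~\ref{T2}(i)}\label{sec:T2}

Write $\Psi_b(t):=b(t)t^q$. We verify the hypothesis of Lemma~\ref{L:DG} with $\Phi(t)=t^p$ and $\Psi(t)=t^q$.

\step1 The barrier.

By \eqref{eq:dini}, there is $c_*\ge1$ such that
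\[
S(t):=c_*(1+t)\,b(t)^{-\frac1{q-1}}\qquad\text{satisfies}\qquad\ell:=\int_0^\infty\frac{dt}{S(t)}\le\frac12 .
\]
The function $P(t):=\int_0^t1/S$ is a $C^1$-diffeomorphism of $[0,\infty)$ onto $[0,\ell)$. Let $l<k\le l+1$ and $w=(u-k)_+$, and let $\xi$ be a cut-off function. For $\tau\in(0,\frac12)$ define
\[
\psi_\tau:=P^{-1}\bigl((1-\xi-\tau)_+\bigr)\quad\text{on }\{1-\xi-\tau<\ell\},\qquad\psi_\tau:=+\infty\quad\text{elsewhere}.
\]
Then $\psi_\tau=0$ where $\xi=1$, and $\psi_\tau=+\infty$ where $\xi=0$. The function $\varphi_\tau:=(w-\psi_\tau)_+$ has the form described in Section~\ref{sec:comp}. The set $D_\tau:=\{w>\psi_\tau\}$ satisfies
\[
A_k\cap\{\xi=1\}\subset D_\tau\subset A_k\cap\supp\xi .
\]
The competitor $u-\varphi_\tau$ equals $k+\psi_\tau$ in $D_\tau$, and equals $u$ outside $D_\tau$.

\step2 Averaging.

Almost everywhere in $\{\psi_\tau<\infty\}$ we have $|\nabla\psi_\tau|=S(\psi_\tau)|\nabla\xi|\chi_{\{\psi_\tau>0\}}$. For fixed $x$, we substitute $t=\psi_\tau(x)>0$, so that $|d\tau|=dt/S(t)$. For every continuous $\Gamma\ge0$ with $\Gamma(0)=0$ this gives
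\[
\int_0^{1/2}\!\!\int_{D_\tau}\Gamma(|\nabla\psi_\tau|)\,dx\,d\tau\le\int_\Omega\int_0^{w}\Gamma\bigl(S(t)|\nabla\xi|\bigr)\frac{dt}{S(t)}\,dx .
\]
For $\Gamma(t)=t$ the right-hand side equals $\int_\Omega w|\nabla\xi|<\infty$. Hence $\varphi_\tau\in W^{1,1}(\Omega)$ for a.e.\ $\tau$.

Now let $\Gamma=\Psi_b$. Where $\nabla\xi\ne0$ we have $|\nabla\xi|\ge1$, and so $b(S(t)|\nabla\xi|)\le b(t)$. Thus the inner integral is at most
\[
c_*^{q-1}|\nabla\xi|^q\int_0^w(1+t)^{q-1}\,dt\le c_*^{q-1}|\nabla\xi|^q(1+w)^q\chi_{A_k}\le c_*^{q-1}(k-l)^{-q}(u-l)_+^q|\nabla\xi|^q .
\]

\step3 Conclusion.

By \eqref{eq:comp} and \eqref{eq:growthb}, for a.e.\ $\tau$
\[
\int_{A_k\cap\{\xi=1\}}F\le\theta\int_{\supp\xi}F+L\int_{D_\tau}\Psi_b(|\nabla\psi_\tau|)+L|A_k\cap\supp\xi| .
\]
Averaging over $\tau\in(0,\frac12)$ gives \eqref{E} with $\Lambda=2Lc_*^{q-1}(k-l)^{-q}$ and $h\equiv L$. Lemma~\ref{L:DG} completes the proof. \qed

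\section{Optimality}\label{sec:ex}

In this section $\Omega=B_1'\times(-1,1)$ and $\phi(y):=\min\{1,(2-|y|)_+\}$ for $y\in\R^d$. In each example we choose boundary values $g$ of finite energy such that it costs too much to be small in the interior. This type of argument is familiar from Zhikov's work on the Lavrentiev phenomenon \cite{Z95} and from \cite{FMM04}.

We use two standard facts. First, let $f(x,t,z)\ge0$ be a Carath\'eodory function that is convex in $z$ and bounded below by a superlinear function of $|z|$. If $g\in W^{1,1}(\Omega)$ has finite energy, then the functional attains its minimum on $g+W^{1,1}_0(\Omega)$, by the direct method \cite[Chapter~4]{Giu}. The minimum point is a local minimizer.

Second, if $\Psi$ is a superlinear Young function and $g\in W^{1,1}(\Omega)$, then there is a superlinear Young function $\Theta$ with
\begin{equation}\label{eq:Theta}
\Theta\le\Psi\qquad\text{and}\qquad\Theta(|\nabla g|)\in L^1(\Omega).
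\end{equation}
Indeed, take $\Theta'=\min\{\Theta_0',\Psi'\}$, where $\Theta_0$ is given by the theorem of de la Vall\'ee Poussin.

\subsection{Necessity of the Sobolev condition}\label{sec:nec}

\begin{proof}[Proof of {\rm(b)$\Rightarrow$(c)} in Theorem~\ref{T3}]
Suppose that \eqref{S} fails for some $w$. Then $\Psi$ is superlinear. Passing to $|w(\lambda\,\cdot)|/\lambda$, we may assume $w\ge0$ and $\supp w\subset B_1'$. Let $g(x)=w(x')$, take $\Theta$ as in \eqref{eq:Theta}, and put
\[
f(z):=\max\{\Phi(|z|),\Theta(|z|),\Psi(|z_n|)\}.
\]
This integrand is convex and satisfies \eqref{eq:growthY}, and $g$ has finite energy. Let $u$ be a minimizer in $g+W_0^{1,1}(\Omega)$.

If $u$ were locally bounded, then $u\le M$ on $\supp w\times(-\frac12,\frac12)$ for some $M>0$. Hence $(w(x')-M)_+\le\int_0^1|\partial_nu(x',s)|\,ds$ for a.e.\ $x'$. Jensen's inequality gives $\int\Psi((w-M)_+)\le\F(u,\Omega)<\infty$. Since $\Psi(w)\le2^q(\Psi((w-M)_+)+\Psi(M))$, we obtain $\int\Psi(w)<\infty$, a contradiction.
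\end{proof}

\subsection{The exponent in the a priori estimate}

\begin{proposition}\label{P:exponent}
Let $1\le p<n-1$ and $p<q\le s:=p^*_{n-1}$. For every large $M$ there are a convex integrand $f(z)$, satisfying Assumption~\ref{ass} with $L=1$, and a local minimizer $u$ such that
\[
\|u\|_{L^\infty(B_{1/4})}\ge\tfrac12M\qquad\text{and}\qquad\|u\|_{W^{1,p}(\Omega)}\le c(n,p,q)\,M^{\frac{s-q}{s-p}}.
\]
\end{proposition}

\begin{proof}
For $\rho\in(0,\frac18)$ let
\[
g(x):=M\phi(x'/\rho),\qquad f(z):=\max\bigl\{|z|^p,\ |z_n|^q,\ (|z|-M/\rho)_+^q\bigr\},
\]
and let $u$ be a minimizer in $g+W^{1,1}_0(\Omega)$. Then $\F(u,\Omega)\le\F(g,\Omega)=\int_\Omega|\nabla g|^p=c_1M^p\rho^{d-p}$, where $c_1=c_1(n)$.

If $u\le M/2$ in $B_{1/4}$, then $\int_0^1|\partial_nu(x',\cdot)|\ge M/2$ for a.e.\ $x'\in B_\rho'$. Hence $\F(u,\Omega)\ge c_2M^q\rho^d$ with $c_2=c_2(n,q)>0$. This is impossible if we choose $\rho^p=2c_1M^{p-q}/c_2$, which is admissible for large $M$. With this choice, Poincar\'e's inequality gives
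\[
\|u\|_{W^{1,p}(\Omega)}\le cM\rho^{\frac{d-p}p}=cM^{1-\frac{q-p}{s-p}},
\]
where we used $s-p=p^2/(d-p)$.
\end{proof}

\subsection{Proof of Theorem~\ref{T2}(ii)}\label{sec:T2ii}

We use infinitely many disjoint thin tubes along which the boundary datum grows rapidly. For equations with degenerate coefficients, subsolutions that grow exponentially along an axis appear in \cite{BS23}, and disjoint cylinders accumulating on a line appear in \cite{AAKT}. Our tubes shrink as the datum grows, so that the energy of each cross-section stays of the same size.

Recall that $q=dp/(d-p)$ and $\Psi_b(t)=b(t)t^q$. Iterating $b(t^2)\ge c_bb(t)$ shows that
\begin{equation}\label{eq:blog}
b(t)\ge c(\log t)^{-\beta}\qquad\text{for all $t\ge2$ and some $c,\beta>0$.}
\end{equation}
In particular, $\Psi_b$ is superlinear and $t^p\le c(1+\Psi_b(t))$.

\step1 The boundary datum.

For $j\ge1$ let $\e_j=2^{-j}$, $y_j=(2^{-j},0,\dots,0)\in\R^d$, and define $\lambda_j$ by $\lambda_j^{q-1}\e_j^{q/p}=1$. Given $m_j\ge j+1$, define $T_j,\rho_j\in C^1([-1,1])$ by
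\[
T_j'=\lambda_jT_j\,b(T_j)^{-\frac1{q-1}},\qquad T_j(-1)=m_j,\qquad T_j^p\rho_j^{d-p}=\e_j .
\]
The solution $T_j$ does not blow up, precisely because the integral in \eqref{eq:dini} diverges. By \eqref{eq:blog}, $T_j'/T_j$ grows at most like a power of $\log T_j$, whereas $\rho_j$ is a multiple of a negative power of $T_j$. Moreover, $|\rho_j'|=\frac p{d-p}\rho_jT_j'/T_j$. We can therefore fix $m_j$ so large that, on $[-1,1]$,
\[
\rho_j\le2^{-j-3},\qquad|\rho_j'|\le1,\qquad\rho_jT_j'\le T_j,\qquad T_j'\le T_j^2 .
\]
The tubes $Z_j:=\{x\in\Omega:|x'-y_j|<2\rho_j(x_n)\}$ are then disjoint. Put
\[
g(x):=\sum_jT_j(x_n)\,\phi\Bigl(\frac{x'-y_j}{\rho_j(x_n)}\Bigr).
\]
On $Z_j$ we have $g+|\nabla g|\le5T_j/\rho_j$, and so $\int_{Z_j}(g^p+|\nabla g|^p)\le c\e_j$. Hence $g\in W^{1,p}(\Omega)$.

\step2 The integrand.

Let $\zeta:\R\to[0,1]$ be continuous, equal to $1$ on $[\frac12,\frac34]$, and supported in $[\frac14,\frac78]$. Define
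\[
a(x,t):=\sum_j\phi\Bigl(\frac{2(x'-y_j)}{\rho_j(x_n)}\Bigr)\,\zeta\Bigl(\frac t{T_j(x_n)}\Bigr),\qquad f(x,t,z):=|z|^p+\Theta(|z|)+a(x,t)\Psi_b(|z|).
\]
Here $\Theta=0$ if $p>1$. If $p=1$, we take $\Theta$ as in \eqref{eq:Theta} with $\Psi=\Psi_b$. The sum defining $a$ is locally finite in $t$, so $a$ is continuous, and $0\le a\le1$. Thus $f$ is continuous, convex in $z$, and satisfies \eqref{eq:growthb}.

Wherever the first factor of the $j$-th summand is non-zero, we have $g=T_j$. Hence $a(x,g(x))=0$, and $g$ has finite energy. Let $u$ be a minimizer in $g+W_0^{1,1}(\Omega)$.

\step3 The minimizer is unbounded.

Suppose that $u\le M$ near the origin. Let $j$ be large; we drop it from $T_j$ and $\rho_j$. For a.e.\ $y\in B'_{1/2}$, the function
\begin{equation}\label{eq:V}
V(s):=u(y_j+\rho(s)y,s)
\end{equation}
is absolutely continuous on $[0,1]$, with $V(0)\le M\le\frac12T(0)$, $V(1)=T(1)$ and $|V'|\le2|\nabla u|$. So $W:=V/T$ passes from a value at most $\frac12$ to the value $1$. Consequently, the set $I:=\{s\in(0,1):\frac12<W<\frac34,\ W'>0\}$ satisfies $\int_IW'\ge\frac14$.

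At the points corresponding to $s\in I$ we have $a(x,u)=1$ and $V'=T'W+TW'\ge\max\{\frac12T',TW'\}$. Since $\Psi_b(t)/t$ is non-decreasing and $b(T'/4)\ge b(T^2)\ge c_bb(T)$, we get
\[
\Psi_b(|\nabla u|)\ge\Psi_b(V'/2)\ge\frac{V'}2\,b(T'/4)\Bigl(\frac{T'}4\Bigr)^{q-1}\ge c\,TW'\,b(T)(T')^{q-1}=c\,\lambda_j^{q-1}T^qW' .
\]
The Jacobian of $(y,s)\mapsto(y_j+\rho(s)y,s)$ is $\rho^d=\e_j^{q/p}T^{-q}$. Integrating over $s\in I$ and $y\in B'_{1/2}$, we obtain
\[
\int_{Z_j}a(x,u)\Psi_b(|\nabla u|)\,dx\ge c\,\lambda_j^{q-1}\e_j^{q/p}=c,
\]
with $c>0$ independent of $j$. The tubes are disjoint, so $u$ has infinite energy. This is a contradiction. \qed

\subsection{Upper bounds that are not doubling}

\begin{proposition}\label{P:doubling}
Let $n\ge3$, $d'=\frac d{d-1}$, $\Phi(t)=t^d$ and $\Psi(t)=\exp(t^{d'})-1$. Then \eqref{S} holds, but there is an integrand $f(x,z)$, convex in $z$ and satisfying \eqref{eq:growthY}, with a local minimizer that is not locally bounded.
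\end{proposition}

\begin{proof}
Condition \eqref{S} follows from Trudinger's inequality \cite{T67}, applied to $(|w|-M)_+$ with $M$ large. Let $\e_j$ and $y_j$ be as above, and let $r_j=2^{-j-2}$ and $\alpha_j=\e_j^{-1/(d-1)}$. We now set
\[
\lambda_j^{d'}=2d\alpha_j,\qquad T_j(s)=m_j\exp(\lambda_j(s+1)),\qquad\mu_j=\Bigl(\frac{\e_j}{T_j}\Bigr)^{\frac1{d-1}},\qquad\rho_j=r_j\exp(-\alpha_jT_j^{d'}).
\]
On the disjoint cylinders $Z_j=\{x\in\Omega:|x'-y_j|<r_j\}$ define
\[
g(x):=\min\Bigl\{T_j(x_n),\ \mu_j(x_n)\log\frac{r_j}{|x'-y_j|}\Bigr\},
\]
and put $g=0$ elsewhere. Then $g=T_j$ on the core $C_j=\{x\in\Omega:|x'-y_j|<\rho_j(x_n)\}$, and
\[
\int_{Z_j}|\nabla_{x'}g|^d=c\int_{-1}^1\mu_j^{d-1}T_j\,ds=2c\e_j .
\]
As $m_j\to\infty$, the functions $\mu_j'$, $\rho_jT_j'$ and $\rho_j'T_j'$ tend to zero uniformly on $[-1,1]$. Moreover, $\Psi'(T_j')\rho_j^d\ge r_j^d\exp(d\alpha_jT_j^{d'})$. So we can fix $m_j\ge j$ such that
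\[
\int_{Z_j}|\partial_ng|^d\le\e_j,\qquad|\rho_j'|\le|\rho_j'|T_j'\le1,\qquad\Psi'(T_j')\rho_j^d\ge1 .
\]
In particular, $g\in W^{1,d}(\Omega)$. Let $f(x,z):=\max\{|z|^d,\Psi(|z|)-\Psi(T_j'(x_n))\}$ for $x\in C_j$, and $f(x,z):=|z|^d$ outside the cores. Then \eqref{eq:growthY} holds, and $f(x,\nabla g)=|\nabla g|^d$. Let $u$ be a minimizer in $g+W^{1,1}_0(\Omega)$.

Suppose that $u\le M$ near the origin. For large $j$ and a.e.\ $y\in B_1'$, the function $V$ from \eqref{eq:V} satisfies $V(0)\le M$, $V(1)=T_j(1)$ and $V'\le(1+|\rho_j'|)|\nabla u|$. Hence
\[
m_j-M\le\int_0^1(V'-T_j')\,ds\le1+2\int_0^1(|\nabla u|-T_j')_+\,ds .
\]
In $C_j$, the convexity of $\Psi$ gives $\rho_j^d\,f(x,\nabla u)\ge\rho_j^d\,\Psi'(T_j')(|\nabla u|-T_j')_+\ge(|\nabla u|-T_j')_+$. Integrating over $y$, we find $\F(u,\Omega)\ge\frac12|B_1'|(m_j-M-1)$ for all large $j$. This is a contradiction.
\end{proof}

\end{document}
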